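\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[marginratio=1:1,totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\GO}{GO}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{structure}{Structure of the article}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Teichm\"uller spaces of wandering domains via monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
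Fagella, Ferreira and Pardo-Sim\'on proved that a component of a wandering
domain of an entire function $f$ has an infinite-dimensional Teichm\"uller space
exactly when its grand orbit relation is discrete. We give a short proof, in
which analytic continuation replaces geometric limits of Fuchsian groups. If the
relation were discrete and the dimension finite, an iterate of $f$ would descend
to a non-constant holomorphic function that is defined on a punctured compact
surface and omits a disc.
\end{abstract}

\maketitle

\section{Introduction}

The iterates of an entire function $f$ divide the plane into the \emph{Fatou set}
$F(f)$, where they locally form a normal family, and the \emph{Julia set} $J(f)$.
A component $U$ of $F(f)$ is a \emph{wandering domain} if the sets $f^n(U)$,
$n\geq0$, lie in pairwise different components of $F(f)$. Sullivan \cite{Sul85}
ruled out such domains for rational maps by showing that they would produce too
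many quasiconformal deformations. Transcendental maps do have wandering domains,
and one may ask how many deformations these carry. This is measured by the
\emph{dynamical Teichm\"uller space} of McMullen and Sullivan \cite{MS98}, which
Fagella and Henriksen \cite{FH09} studied for general entire functions.

Some terminology is needed to state the answer. The \emph{grand orbit} $\GO(z)$ of
a point $z$ consists of all $w$ such that $f^m(w)=f^n(z)$ for some $m,n\geq 0$.
For a set $A$, we write $\GO(A)$ for the union of the grand orbits of its points.
With $S(f)$ the set of singular values of $f$ and $\Per(f)$ its set of periodic
points, put
\[
\hat F(f):=\C\setminus\overline{\GO(S(f)\cup\Per(f))}.
\]
This is a completely invariant open subset of $F(f)$, on which $f$ acts as a
covering map. Each component $V$ of $\hat F(f)$ contributes a factor
$\T(\hat V,f)$ to the Teichm\"uller space of $f$, where $\hat V:=\GO(V)$. The grand
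orbit relation in $V$ is called \emph{discrete} if $\GO(z)\cap V$ is discrete for
every $z\in V$, and \emph{indiscrete} otherwise. Asking this of a single $z$ gives
the same notion \cite[Theorem~A]{EFGP26}.

An indiscrete relation yields a factor of dimension at most one. A discrete
relation in a periodic Fatou component may yield either finite or infinite
dimension. The wandering case was left open in \cite[\S4.3]{FH09}.

\begin{question}[Fagella--Henriksen]
In a wandering domain, is a discrete grand orbit relation compatible with a
Teichm\"uller space of finite dimension?
\end{question}

Fagella, Ferreira and Pardo-Sim\'on showed that it is not. The purpose of this
note is to give a simpler proof of their theorem.

\begin{thm}[{Dimension and discreteness, \cite[Theorem~1.1]{FFP25}}]\label{thm:main}
Suppose that $U$ is a wandering domain of an entire function $f$, that $V$ is a
component of $\hat F(f)\cap U$, and that $\hat V=\GO(V)$. Then
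$\dim\T(\hat V,f)=\infty$ if and only if the grand orbit relation in $V$ is
discrete.
\end{thm}

Two standard results, both available when the question was asked and both used
in \cite{FFP25}, reduce the theorem to one assertion: in the discrete case, the
surface of grand orbits $X=\hat V/f$ is not of finite type. In
\cite[Section~3]{FFP25} this is proved by uniformising the domains $f^n(V)$ with
nested Fuchsian groups. These groups are shown to converge geometrically to their
union, the union is shown to be discrete and torsion-free, and its quotient is
identified with $X$. A version of \cite[Proposition~1]{Sul85} then shows that the
limit surface has infinite type.

We work instead with a single map, the projection $p\colon V\to X$. By the
identity theorem, two branches of $p^{-1}$ over a disc become equal after
composition with a high iterate of $f$. If $X$ were of finite type, one iterate
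$f^N$ would therefore cancel all the monodromy of $p^{-1}$. Then $f^N\circ p^{-1}$
would be a single-valued function on $X$ omitting $V$, against Liouville's
theorem. No uniformisation or limit surface is involved, and we need no
information about the topology or conformal type of the domains $f^n(V)$.

\begin{remark}
The idea of using finite generation of the fundamental group to stop at a finite
iterate is Sullivan's \cite[Proposition~1]{Sul85}, and it is also the idea behind
\cite[Lemma~3.5]{FFP25}. Continuing an inverse branch until it violates
Liouville's theorem goes back to the classical proof that an attracting basin
contains a critical point; see \cite[\S8]{Mil06}. The covering property in
Lemma~\ref{lem:cover} is known, and is used in \cite{FFP25}; we include a proof.
Our contribution is to combine these ingredients directly on $X$.
\end{remark}

\begin{structure}
Section~\ref{sec:prelims} states the two results quoted from Teichm\"uller theory
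and records what we use about wandering domains. Theorem~\ref{thm:main} is proved
in Section~\ref{sec:proof}.
\end{structure}

\section{Preliminaries}\label{sec:prelims}

Throughout, $f$, $U$, $V$ and $\hat V$ are as in Theorem~\ref{thm:main}. Riemann
surfaces are connected, and a \emph{disc} in a Riemann surface is a coordinate
disc.

\subsection{Teichm\"uller spaces}
A point of $\T(\hat V,f)$ is represented by a quasiconformal conjugacy from
$f|_{\hat V}$ to another holomorphic map. Conjugacies are taken up to
post-composition with conformal maps, and up to pre-composition with
quasiconformal self-maps of $\hat V$ that are isotopic to the identity,
equivariantly with respect to $f$ and relative to the ideal boundary; see
\cite[\S4]{MS98}. We use this space only through the following description.

\begin{thm}[{\cite[Theorem~6.1]{MS98}, \cite[Theorem~3.4]{FH09}}]\label{thm:MS}
The space $\T(\hat V,f)$ depends on the grand orbit relation in $V$ as follows.
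\begin{enumerate}[label={\normalfont(\arabic*)}]
\item If the relation is indiscrete, then $\T(\hat V,f)$ is a point or is
isomorphic to the upper half-plane.
\item If the relation is discrete, then the space of grand orbits $\hat V/f$ is a
Riemann surface, with holomorphic projection $\hat V\to\hat V/f$, and
$\T(\hat V,f)$ is isomorphic to the classical Teichm\"uller space $\T(\hat V/f)$.
\end{enumerate}
\end{thm}

A Riemann surface is of \emph{finite type} if it is conformally a compact surface
with finitely many points removed.

\begin{thm}[{\cite[Proposition~7.1.1]{Hub06}}]\label{thm:finite}
If the Teichm\"uller space of a Riemann surface $X$ is finite-dimensional, then
$X$ is of finite type.
\end{thm}

A surface of finite type has a finitely generated fundamental group. It also
satisfies Liouville's theorem: a bounded holomorphic function extends across the
punctures, and is then constant by the maximum principle.

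\subsection{Wandering domains}
Since $\hat F(f)\subset F(f)$, the domain $V$ is a component of $\hat F(f)$. Since
$U$ wanders, the sets $f^n(V)$, $n\geq0$, are pairwise disjoint. So an equality
$f^m(z)=f^n(w)$ with $z,w\in V$ forces $m=n$, and hence, for $z,w\in V$,
\begin{equation}\label{eq:GO}
\GO(z)=\GO(w)\quad\iff\quad f^n(z)=f^n(w)\ \text{ for some } n\geq0.
\end{equation}

\section{Monodromy and dimension: Proof of Theorem~\ref{thm:main}}\label{sec:proof}

If the grand orbit relation in $V$ is indiscrete, then $\dim\T(\hat V,f)\leq1$ by
Theorem~\ref{thm:MS}(1). Assume from now on that it is discrete. Let $X:=\hat V/f$
and let
\[
p\colon V\to X,\qquad p(z):=\GO(z).
\]
This map is holomorphic by Theorem~\ref{thm:MS}(2), and it is surjective because
every grand orbit in $\hat V$ meets $V$. A \emph{branch} of $p^{-1}$ over a disc
$D\subset X$ is a holomorphic map $s\colon D\to V$ with $p\circ s=\Id$.

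We first observe that the time $n$ in \eqref{eq:GO} can be chosen uniformly for
points that move holomorphically.

\begin{lemma}[Synchronisation]\label{lem:sync}
Let $D$ be a disc, and let $a,b\colon D\to V$ be holomorphic maps with
$p\circ a=p\circ b$. Then $f^n\circ a=f^n\circ b$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:GO}, each point of $D$ is a zero of one of the countably many
holomorphic functions $f^n\circ a-f^n\circ b$. One of them thus has uncountably
many zeros. It vanishes identically, and so do all the later ones.
\end{proof}

Next, we check that nothing obstructs the continuation of $p^{-1}$.

\begin{lemma}\label{lem:cover}
The projection $p\colon V\to X$ is a covering map.
\end{lemma}

\begin{proof}
In suitable coordinates centred at $z\in V$ and $p(z)$, the map $p$ is
$\zeta\mapsto\zeta^d$. The rotation $\rho(\zeta)=e^{2\pi i/d}\zeta$ satisfies
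$p\circ\rho=p$, so $f^n\circ\rho=f^n$ for some $n$ by Lemma~\ref{lem:sync}. As
$f^n$ is injective near $z$, we get $d=1$. Thus $p$ is locally biholomorphic, and
every point of $X$ lies in a disc $D$ over which $p^{-1}$ has a branch $s$.

Let $w\in p^{-1}(D)$ and $y=p(w)$. By \eqref{eq:GO}, $f^n(w)=f^n(s(y))$ for some
$n$. Since $f^n\colon\hat F(f)\to\hat F(f)$ is a covering and $D$ is simply
connected, there is a holomorphic map $t\colon D\to\hat F(f)$ with
\[
f^n\circ t=f^n\circ s\qquad\text{and}\qquad t(y)=w.
\]
Its image is connected and contains $w$, so it lies in $V$, and
$p\circ t=p\circ s=\Id$. Hence $p^{-1}(D)$ is the union of the open sets $t(D)$,
where $t$ ranges over the branches of $p^{-1}$ over $D$. These sets are pairwise
disjoint: two branches that agree at a point agree near it, as $p$ is locally
injective, and hence on all of $D$. So $D$ is evenly covered.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
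Suppose, for a contradiction, that $\T(\hat V,f)$ is finite-dimensional. By
Theorems~\ref{thm:MS}(2) and~\ref{thm:finite}, $X$ is of finite type. Choose
$x\in X$, loops $\gamma_1,\dots,\gamma_k$ generating $\pi_1(X,x)$, and a branch $s$
of $p^{-1}$ near $x$.

By Lemma~\ref{lem:cover}, $s$ can be continued along every path in $X$ as a branch
of $p^{-1}$. Let $s_j$ be the branch near $x$ obtained by continuation along
$\gamma_j$. Applying Lemma~\ref{lem:sync} to the $k$ pairs $(s,s_j)$ gives a single
$N\geq1$ such that, near $x$,
\[
f^N\circ s_j=f^N\circ s\qquad\text{for } j=1,\dots,k.
\]
Thus the germ $f^N\circ s$ can be continued along every path, and it returns to
itself along each generator of $\pi_1(X,x)$. By the monodromy theorem it returns
to itself along every loop, so it extends to a holomorphic function
\[
h\colon X\to f^N(V).
\]
This function is non-constant, since $s$ and $f^N$ are. But $f^N(V)$ is disjoint
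from the open set $V$. So, for any $v\in V$, the function $1/(h-v)$ is
holomorphic, bounded and non-constant on $X$. This is impossible on a surface of
finite type, and Theorem~\ref{thm:main} follows.\qed

\end{document}
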